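# On the realization of links by Dirichlet characters and the reciprocity law for multiple residue symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Milnor invariants occur for tuples of Dirichlet characters of large prime power order. All lengths and all repetitions of indices are allowed, and shorter invariants need not vanish. We first show that the product of Koch's relators for a finite set of primes can be made a square in the free pro-$\ell$ group. We then prove that, for Dirichlet characters, this reciprocity law is the only constraint: every system of longitudes satisfying it is realized over $\mathbb Q$ to any given depth. In particular, for every prime $\ell$, including $\ell=2$, every link in $S^3$ is so realized, together with its meridians and longitudes.

*2020 Mathematics Subject Classification:* 11A15, 11R32, 57K10.
*Key words:* multiple residue symbol, Milnor invariant, reciprocity law, restricted ramification.

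## Introduction

Morishita [Mo] attached Milnor invariants $\mu(i_1\cdots i_m)$ to a finite set of primes. Modulo 2, those of length 2 and 3 are the symbols of Legendre and Rédei [R]. Amano [A] expressed $\mu(1234)$ through a field of degree 64, gave four primes that imitate the Milnor link, and asked for a reciprocity law. Two general questions lie behind this work. Which laws do the multiple residue symbols obey? Which links have an arithmetic counterpart?

For links, the corresponding problem was solved by Cochran [C], Orr [O] and Habegger–Lin [HL]. The only constraint is a single identity among meridians and longitudes. The aim of this paper is to prove the arithmetic version. As Rédei did, we allow the entries of a symbol to be composite.

Fix a prime $\ell$. Let $\chi_1,\dots,\chi_r:G_{\mathbb Q}\to\mathbb Z/\ell^K$ be characters with pairwise coprime conductors $n_i>1$ prime to $\ell$. Assume that $\chi_i$ is surjective on inertia at each prime factor of $n_i$, and mark one prime factor $p_i$ of each $n_i$. Consider the largest $\ell$-extension of $\mathbb Q$ that is unramified outside $n_1\cdots n_r\infty$ and whose completion at each unmarked $q\mid n_i$ lies in the completion of the field of $\chi_i$. Let $G(\chi)$ be its Galois group. We call $\chi$ an *arithmetic link of order $\ell^K$* if

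* every unmarked $q\mid n_i$ splits completely in the field of $\chi_j$ for $j\ne i$;
* $G(\chi)$ is generated by inertia generators $\tau_1,\dots,\tau_r$ at $p_1,\dots,p_r$.

The second condition says that a matrix of power residue symbols is invertible. If all $n_i$ are prime, both conditions are automatic and $G(\chi)$ is the group studied in [Mo] and [A].

For elements $y=(y_1,\dots,y_r)$ of the free pro-$\ell$ group on $x_1,\dots,x_r$, put
$$G(y)=\langle x_1,\dots,x_r\mid [y_1,x_1]=\dots=[y_r,x_r]=1\rangle .$$
We call $y$ *reciprocal* if $[y_1,x_1]\cdots[y_r,x_r]$ is a square in the free group. For odd $\ell$ this is no condition.

**Main Theorem.** *Let $K\ge n\ge1$, and let $G_{(n)}$ denote the lower $\ell$-central series.*

(1) *For every reciprocal $y$ there are infinitely many arithmetic links $\chi$ of order $\ell^K$ with an isomorphism*
$$G(\chi)/G(\chi)_{(n+1)}\simeq G(y)/G(y)_{(n+1)}$$
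*that takes $\tau_i$ to $x_i$ and a Frobenius element at $p_i$ to $y_i$.*

(2) *Every arithmetic link of order $\ell^K$ admits such an isomorphism for some reciprocal $y$.*

The longitudes of any link in $S^3$ can be written as a reciprocal system, so every link is realized. Arithmetic allows strictly more than topology. For $\ell=2$ the product of the relators may be any square, and for odd $\ell$ there is no reciprocity law at all.

**Earlier work.** Linking numbers of primes can be prescribed by Chebotarev's theorem; see Labute [La]. Stevenhagen [St] deduced Rédei's reciprocity law from Hilbert's, and Koymans–Pagano [KP] proved a higher Rédei reciprocity law. Our proof of (2) also starts from Hilbert's law. Boston–Ellenberg [BE] proposed to model tame Galois groups by pro-$\ell$ braids.

The method of Scholz, Reichardt and Shafarevich [NSW, Ch. IX] realizes every finite $\ell$-group. It adds primes whose inertia lies in the Frattini subgroup, and an arithmetic link has no such primes. Harpaz–Wittenberg [HW] prescribe local behaviour in nilpotent extensions, but not the remaining ramification.

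We do **not** prove (1) with prime conductors. That statement would realize every $r$-generator $\ell$-group with $r$ ramified primes, which is open in general (see [KS]). The difficulty is that an invariant with a repeated index depends on one prime in a non-linear way, and Chebotarev's theorem says nothing about it.

**Method.** We never evaluate these invariants. We take a large set of primes and select a subset. The unknown invariants contribute a polynomial of bounded degree in the selection variables. Long chains of components contribute known monomials of higher degree, which can steer the total to any admissible value. Selecting from a large set is in the spirit of Shafarevich's shrinking procedure and of Smith's differencing [Sm]. The chains are modelled on Kirby moves and claspers [H].

*Notation.* For a finite ordered set $\Lambda$, $F(\Lambda)$ is the free pro-$\ell$ group on $x_v$ $(v\in\Lambda)$. Subgroups are closed, and $[a,b]=aba^{-1}b^{-1}$. We write $\gamma_m$ for the lower central series, and put $G_{(1)}=G$, $G_{(n+1)}=G_{(n)}^\ell[G_{(n)},G]$. The algebra $L=\bigoplus L_m=\bigoplus\gamma_m/\gamma_{m+1}$ is the free Lie algebra over $\mathbb Z_\ell$ on the classes $X_v$. Congruences modulo 2 are taken in $\mathbb Z_\ell$, so they are empty for odd $\ell$.

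## §1 Milnor invariants and the reciprocity law

This section contains all the number theory that we need.

### 1.1. Systems of longitudes

A *system* on $\Lambda$ is a tuple $y=(y_v)_{v\in\Lambda}$ in $F(\Lambda)$. We call $v$ a *component* and $y_v$ its *longitude*. Put $\Pi(y)=\prod_v[y_v,x_v]$, so that $y$ is reciprocal when $\Pi(y)$ is a square.

The *Milnor invariant* $\mu(u_1\cdots u_kv)$ is the coefficient of $X_{u_1}\cdots X_{u_k}$ in the Magnus expansion of $y_v$, given by $x_u\mapsto1+X_u$. The numbers $\mu(uv)$, including those with $u=v$, form the *linking matrix*. Reducing modulo $\gamma_3$ shows that a reciprocal system has a linking matrix that is symmetric modulo 2.

We use three operations on systems.

* *Restriction.* For $I\subset\Lambda$, the system $y|_I$ is obtained by setting $x_v=1$ and discarding $y_v$ for $v\notin I$.
* *Reframing.* Replace $y_v$ by $y_vx_v^a$ with $a\in\mathbb Z_\ell$.
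* *Filling.* Let $T\subset\Lambda$, and suppose that $(\mu(uv))_{u,v\in T}$ is invertible. Then the $x_i$ $(i\notin T)$ and $y_v$ $(v\in T)$ form a basis of $F(\Lambda)$. Define $\Phi:F(\Lambda)\to F(\Lambda\setminus T)$ by $\Phi(x_i)=x_i$ and $\Phi(y_v)=1$. The filling of $y$ along $T$ is $(\Phi(y_i))_{i\notin T}$.

Each operation preserves reciprocity. By compactness, so does passage to a limit. The map $\Phi$ modulo $\gamma_m$, or modulo $F_{(m)}$, depends only on $y$ modulo the same subgroup. In particular filling is continuous.

**Lemma 1.1.1.** *Let $\ell=2$, let $R$ be normal in $F=F(\Lambda)$, and put $r_v=y_vx_vy_v^{-1}x_v^{-q_v}$ with $q_v\in\mathbb Z$. Suppose that $c^{-2}\prod r_v\in R^2[R,F]$. Then, after multiplying $c$ and the $y_v$ by elements of $R$, we have $\prod r_v=c^2$.*

*Proof.* Put $R_1=R$ and $R_{k+1}=R_k^2[R_k,F]$. Suppose that the error $c^{-2}\prod r_v$ lies in $R_{k+1}$, which is central modulo $R_{k+2}$.

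Replacing $c$ by $ac$ with $a\in R_k$ multiplies $c^2$ by $a^2[a^{-1},c]$. Thus we can move the error into $[R_k,F]$.

Replacing $y_v$ by $a_vy_v$ with $a_v\in R_k$ multiplies $r_v$ by $[a_v,y_vx_vy_v^{-1}]$. The elements $y_vx_vy_v^{-1}$ generate $F$, and the commutator map $R_k\times F\to R_{k+1}/R_{k+2}$ is bimultiplicative. Thus we can move the error into $R_{k+2}$.

The corrections converge because $R_k\subset F_{(k)}$. ∎

**Example 1.1.2.** By Milnor's theorem ([Mi]; see [Mo]), the pro-$\ell$ completion of the group of a link in $S^3$ is $G(y)=F/R$, where $x_i$ and $y_i$ represent meridians and longitudes. The boundary tori of the link exterior sum to zero in homology, so $\Pi(y)\in[R,F]$ by Hopf's formula. By Lemma 1.1.1, the words $y_i$ can be chosen so that $y$ is reciprocal.

### 1.2. Prime numbers

Let $S$ be a finite ordered set of primes $\equiv1\pmod\ell$. Let $G_S$ be the Galois group of the maximal $\ell$-extension of $\mathbb Q$ unramified outside $S\cup\{\infty\}$. For $p\in S$, choose an inertia generator $\tau_p$ and a Frobenius lift $\sigma_p$ in one decomposition group. Koch's theorem [K] says that $x_p\mapsto\tau_p$ gives a presentation
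$$G_S=\langle x_p\ (p\in S)\mid r_p=y_px_py_p^{-1}x_p^{-p}\ (p\in S)\rangle ,$$
where $y_p$ is any word representing $\sigma_p$.

**Theorem 1.2.1.** *The words $y_p$ can be chosen so that $\prod_{p\in S}r_p=c^2$ in $F(S)$. For $\ell=2$, the word $c$ can be taken to represent a complex conjugation.*

*Proof.* Only $\ell=2$ needs an argument. Let $R$ be the kernel of $F(S)\to G_S$, and let $c$ represent a complex conjugation. A character $\psi$ of $R/R^2[R,F]$ defines a central extension of $G_S$ by $\{\pm1\}$, hence a class in $\mathrm{Br}(\mathbb Q)$.

This class vanishes at each prime outside $S$, since such a prime is unramified. For $p\in S$, the maximal pro-2 quotient of $G_{\mathbb Q_p}$ is $\langle\tau,\sigma\mid\sigma\tau\sigma^{-1}=\tau^p\rangle$. So the class vanishes at $p$ exactly when $\psi(r_p)=1$. It vanishes at $\infty$ exactly when $\psi(c^2)=1$.

Hilbert's reciprocity law gives $\psi(c^{-2}\prod r_p)=1$ for all $\psi$. Now apply Lemma 1.1.1. ∎

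We call a system chosen in this way a *Koch system*.

**Definition 1.2.2.** A *prime system* on $\Lambda$ is a limit of Koch systems of sets of primes $\{p_v\}_{v\in\Lambda}$ along which every $p_v$ tends to $1$ in $\mathbb Z_\ell$.

Prime systems are reciprocal, and they are stable under restriction and reframing.

**Lemma 1.2.3.** *Let $(\lambda_{uv})$ be a matrix over $\mathbb Z_\ell$, indexed by $\Lambda$ and symmetric modulo 2. Let $\prec$ be any linear order on $\Lambda$. For each $v$, let $w_v$ be a word in the $x_u$ with $u\prec v$, with exponent sums $\lambda_{uv}$. Then there is a prime system with linking matrix $\lambda$ and the following property. If $u,u'\prec v$ are distinct and $\lambda_{uu'}=\lambda_{u'u}=0$, then $y_v$ and $w_v$ have the same image in $F(\{u,u'\})/\gamma_3$.*

*Proof.* Fix $K\ge3$ and a primitive $\ell^K$-th root of unity $\zeta$. We choose primes $\equiv1\pmod{\ell^K}$ in the order $\prec$. Let $S$ be the set chosen before $p_v$. Let $E$ be the fixed field of $(G_S)_{(K+1)}$, and put $E'=\mathbb Q(\zeta,p^{1/\ell^K}:p\in S)$.

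Since $E$ is unramified at $\ell$, some automorphism fixes $E$ and inverts $\zeta$. By conjugation it acts trivially on $\mathrm{Gal}(E(\zeta)/\mathbb Q(\zeta))$, and by $-1$ on $\mathrm{Gal}(E'/\mathbb Q(\zeta))\simeq(\mathbb Z/\ell^K)^S$. Hence $E(\zeta)\cap E'$ is $\mathbb Q(\zeta)$ for odd $\ell$, and $\mathbb Q(\zeta,\sqrt p:p\in S)$ for $\ell=2$.

As $\lambda$ is symmetric modulo 2, Chebotarev's theorem gives a prime $p_v$ and a Frobenius element $\sigma_{p_v}$ that fixes $\zeta$, acts on $E$ as $w_v$, and multiplies $p_u^{1/\ell^K}$ by $\zeta^{\lambda_{vu}}$. Choose $\tau_{p_v}$ to act on the $p_v$-th roots of unity as a primitive root $g$ with $g^{(p_v-1)/\ell^K}\equiv\zeta$ at the chosen place. Adjust $\sigma_{p_v}$ by a power of $\tau_{p_v}$ to obtain the diagonal entry.

The resulting Koch system has linking matrix $\lambda$ modulo $\ell^K$. Let $K\to\infty$ along a convergent subsequence. In $F(\{u,u'\})$, the images of $y_v$ and $w_v$ agree modulo $F_{(K+1)}$ and the two Koch relators. These relators converge to elements of $\gamma_3$, which gives the last assertion. ∎

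### 1.3. Dirichlet characters

Let $\chi$ be a tuple of marked characters as in the Introduction. Let $S$ be the set of prime factors of $n_1\cdots n_r$, and let $T\subset S$ consist of the unmarked ones. For $q\in T$ dividing $n_i$, choose $\sigma_q$ with $\chi_i(\sigma_q)=0$. Then $G(\chi)$ is the quotient of $G_S$ by the relations
$$\sigma_q=\tau_q^{\ell^K}=1\qquad(q\in T).$$

Take a Koch system on $S$. On passing to Frattini quotients, we see that $G(\chi)$ is generated by $\tau_1,\dots,\tau_r$ exactly when this system can be filled along $T$. In that case let $y$ be the filling. We have $\Phi(r_q)=\Phi(x_q)^{1-q}$ for $q\in T$, and all primes of $S$ are $\equiv1\pmod{\ell^K}$. Therefore
$$G(\chi)/G(\chi)_{(n+1)}=G(y)/G(y)_{(n+1)}\qquad(n\le K).\tag{1.3.1}$$
The Milnor invariants of $\chi$ are those of $y$. As for primes, they depend on the choice of words, while the group and its peripheral subgroups, up to conjugacy, do not.

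**Proposition 1.3.2.** *Part* (2) *of the Main Theorem holds.*

*Proof.* We may assume $\ell=2$. If $n=1$, the quotient is elementary abelian and its longitudes are given by the linking matrix modulo 2. For this level, and throughout the argument, the identity supplied by Theorem 1.2.1 is
$$c^2=\prod_{p\in S}\Phi\big([y_p,x_p]\,x_p^{1-p}\big).$$
The factors $\Phi(x_p)^{1-p}$ lie in $F_{(K+1)}$. For $K>n$ they lie in $R^2[R,F]$ with $R=F_{(n+1)}$, and so $c^{-2}\Pi(y)\in R^2[R,F]$. By Lemma 1.1.1, $y$ is congruent modulo $F_{(n+1)}$ to a reciprocal system, and (1.3.1) gives the assertion.

For $K=n\ge2$, each such factor is the square of an element $a\in F_{(n)}$ that is a $2^{n-1}$-th power, and it is central modulo $F_{(n+2)}$. Abelianizing shows that $c\in F_{(2)}$. Hence $c$ and the elements $a$ commute with one another modulo $F_{(n+2)}$, and the factors $a^2$ can be absorbed into $c^2$. We conclude as before.

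For $K=n=1$ and $\ell=2$, primes $\equiv3\pmod4$ introduce the sign in quadratic reciprocity. **Accordingly, for $\ell=2$ we require $K\ge2$ in the definition of an arithmetic link**, so that all ramified primes are $\equiv1\pmod 4$, as in [A]. ∎

## §2 Deformations and families of systems

In this section we describe how two reciprocal systems can differ, and we set up the language for the induction.

### 2.1. The module of first differences

Let $\beta:L_1\otimes L_m\to L_{m+1}$ be the bracket, which is surjective. Put
$$D_m(\Lambda)=\{\xi\in L_1\otimes L_m:\ \beta(\xi)\in2L_{m+1}\}.$$
Suppose that $y'\equiv y$ modulo $\gamma_m$, and let $\delta_v\in L_m$ be the class of $y_v'y_v^{-1}$. We write $y'-y=\sum_vX_v\otimes\delta_v$.

**Lemma 2.1.1.** *If $y$ and $y'$ are reciprocal, then $y'-y\in D_m(\Lambda)$.*

*Proof.* Write $\Pi(y)=c^2$ and $\Pi(y')=c'^2$. These agree modulo $\gamma_{m+1}$, and their quotient has class $-\beta(y'-y)$. Square roots are unique in the torsion-free nilpotent group $F/\gamma_{m+1}$. So $c'=dc$ with $d\in\gamma_{m+1}$, and the quotient has class $2d$. ∎

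For $U,V\in L$, expand $U=\sum_wU_wX_{w_1}\cdots X_{w_k}$ in the tensor algebra, and define
$$\partial(U,V)=\sum_wU_w\,X_{w_1}\otimes\mathrm{ad}(X_{w_2})\cdots\mathrm{ad}(X_{w_k})V,\qquad\langle U,V\rangle=\partial(U,V)+\partial(V,U).$$
Then $\beta\partial(U,V)=[U,V]$, and
$$\partial([U_1,U_2],V)=\partial(U_1,[U_2,V])-\partial(U_2,[U_1,V]).\tag{2.1.2}$$
It follows that $\langle[U_1,U_2],V\rangle=\langle U_1,[U_2,V]\rangle$.

The next lemma is a form of Levine's description of $\ker\beta$ by trees [Le]. The elements (b) correspond to the twisted trees of [CST], and they matter only for $\ell=2$.

**Lemma 2.1.3.** *For $m\ge2$,* $D_m(\Lambda)$ *is spanned by the elements of degree $m+1$ of the forms*
$$\text{(a) }\langle U,V\rangle,\qquad\text{(b) }\partial(U,U),\qquad\text{(c) }2X_i\otimes[X_j,U],$$
*with $U,V$ homogeneous. If $m\ge3$, one may take $U$ and $V$ of degree at least 2.*

*Proof.* The elements (c) span $2(L_1\otimes L_m)$. So it suffices to show that the span $W$ of (a) and (b) equals $\ker\beta$. Clearly $W\subset\ker\beta$.

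The rule $U\wedge V\mapsto\partial(U,V)$ defines a map $(\wedge^2L)_{m+1}\to(L_1\otimes L_m)/W$. By (2.1.2), it kills the boundaries from $\wedge^3L$. A free Lie algebra has $H_2(L)=0$, so this map factors through the bracket $(\wedge^2L)_{m+1}\to L_{m+1}$. Since $\partial(X_i,V)=X_i\otimes V$, we obtain a left inverse of $\beta$ on $(L_1\otimes L_m)/W$.

The last assertion follows from $\langle X_i,[X_j,V]\rangle=\langle[X_i,X_j],V\rangle$. ∎

We shall also give the generators positive integer weights $\mathrm{wt}(v)$. Let $F_w$ consist of the elements whose Magnus expansion is $1$ plus terms of weight at least $w$. By the expansion in basic commutators, the associated graded algebra is again $L$, now graded by weight.

**Lemma 2.1.4.** *Suppose that $c^{-2}\Pi(y)\in\gamma_3\cap F_w$. Then $y$ becomes reciprocal after each $y_v$ is multiplied on the left by a suitable element of $\gamma_2\cap F_{w-\mathrm{wt}(v)}$.*

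*Proof.* The class of $c^{-2}\Pi(y)$ in weight $w$ is a combination of brackets of length at least 3. So it equals $\sum[X_v,\eta_v]$, where each $\eta_v$ lifts to $\gamma_2\cap F_{w-\mathrm{wt}(v)}$. Multiplying $y_v$ by these lifts moves the error into $\gamma_3\cap F_{w+1}$. Repeat, and pass to the limit. ∎

### 2.2. Arithmetic families

Removing all the prime factors of one conductor may change the invariants of the other characters. We therefore keep track of all subtuples at once.

A *family* on $\Lambda$ consists of a reciprocal system $y^I$ on each $I\subset\Lambda$, such that the linking matrices are the restrictions of a single matrix. A reciprocal system $y$ gives the family $(y|_I)$.

A *colouring* of a family on $\Lambda'$ is a retraction $\kappa:\Lambda'\to\Lambda$ onto a subset of *marked* components, with the following property. For each $I\subset\Lambda$, the system $y^{\kappa^{-1}(I)}$ can be filled along its unmarked components, and the filling map satisfies
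$$\Phi_I(x_v)\equiv x_{\kappa(v)}^{\pm1}\pmod{\gamma_2},$$
with a sign independent of $I$. This is a condition on the linking matrix alone. The fillings form a family on $\Lambda$, which we call the *fusion*.

**Definition 2.2.1.** A family is *arithmetic* if it is a limit of fusions of prime systems, all these fusions having the same linking matrix.

Filling is continuous, and two successive fillings amount to a single one. Hence arithmetic families are stable under restriction to a subset of $\Lambda$, under reframing, under fusion, and under limits with constant linking matrix.

Let $\mu^I(w)$ denote the Milnor invariants of $y^I$, and put $\mu^I(w)=0$ if $w$ has a letter outside $I$. For a function $d:\mathbb N\to\mathbb N$, we say that the family has *degree at most $d$* if each function $I\mapsto\mu^I(w)$ is a polynomial of degree at most $d(|w|)$ in the indicator variables $1_{v\in I}$. The family of a single system has degree at most $d(k)=k$.

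**Lemma 2.2.2.** *Consider a coloured family of degree at most $d$. Suppose that its unmarked components fall into mutually unlinked blocks, each using at most $N$ colours. Then the degree of the fusion, and of any reframing of it, is bounded by a function depending only on $d$ and $N$.*

*Proof.* Let $\phi^I(v,w)$ be the coefficient of the word $w$ in $\Phi_I(x_v)$, extended by zero when a colour is absent. The coefficient of $w$ in $\Phi_I(y_v)$ is $\sum_u\mu(uv)\phi^I(u,w)$ plus a sum of products. Each product consists of one Milnor invariant of length at most $|w|+1$ and at most $|w|$ factors $\phi^I(u,w')$ with $|w'|<|w|$.

This coefficient vanishes for unmarked $v$. We solve for $\phi^I(\cdot,w)$ by inverting the blocks of the linking matrix. Each entry of an inverse block depends on at most $N$ indicator variables. Induction on $|w|$ gives the bound. Reframing replaces a coefficient by a fixed linear combination of coefficients of no greater length. ∎

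### 2.3. Switches

The following is the standard bound for the generalized inner product [BNS].

**Lemma 2.3.1.** *Let $e_{b,a}\in\{0,1\}$ be independent uniform variables, where $b$ runs over a finite set and $1\le a\le N$. Let $f$ take values in a finite abelian group, and suppose that*
$$f(e)=\sum_b\theta_b\prod_{a=1}^Ne_{b,a}+\sum_{a=1}^Nf_a(e),$$
*where $f_a$ does not depend on the block $(e_{b,a})_b$. Then every character $\psi$ satisfies*
$$|\mathbb E\,\psi(f)|^{2^N}\le\prod_b\big(1-2^{-N}(1-\mathrm{Re}\,\psi(\theta_b))\big).$$

*Proof.* Apply the Cauchy–Schwarz inequality once in each block. This removes every $f_a$ and leaves $\prod_b\mathbb E\,\psi\big(\theta_b\prod_a(e_{b,a}-e'_{b,a})\big)$. The inner product over $a$ is zero with probability $1-2^{-N}$, and otherwise it is $\pm1$ with equal probability. ∎

If $f$ takes values in a subgroup $A$, and $|\mathbb E\,\psi(f)|<1/|A|$ for every $\psi$ that is non-trivial on $A$, then $f$ has a zero. This follows from Fourier inversion.

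## §3 Construction of arithmetic links

In this section we prove the following assertion by induction on $m\ge3$.

**$(H_m)$** *There is a function $d_m$ with this property: for every $\Lambda$ and every reciprocal system $y$ on $\Lambda$, there is an arithmetic family of degree at most $d_m$ such that $y^I\equiv y|_I\pmod{\gamma_m}$ for all $I\subset\Lambda$.*

It is essential that $d_m$ does not depend on $\Lambda$.

### 3.1. Invariants of length three

**Proposition 3.1.1.** *$(H_3)$ holds.*

*Proof.* Fix $h\ge1$ and a large integer $M$. For each $(i,j,k)\in\Lambda^3$ take $M$ indices $b$. For each such $b$, introduce four unmarked components $p_b,p'_b,u_b,v_b$, of colours $j,k,i,i$. Choose $\prec$ so that the components come in the following order: the marked ones, all $p_b$ and $p'_b$, all $u_b$, all $v_b$.

By Lemma 1.2.3, there is a prime system $z$ of the form
$$z_i=\eta_i\,y_i\prod_{q\text{ unmarked},\ \kappa(q)=i}x_q,\qquad z_q=\eta_q\,x_{\kappa(q)}x_q^{-1}\ \ (q=p_b,p'_b,u_b),\qquad z_{v_b}=\eta_{v_b}\,x_ix_{u_b}^{-2}x_{v_b}^{-1},$$
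with every $\eta\in\gamma_2$. We use the same letters $\eta$ for the classes in $L_2$. The lemma also lets us prescribe the coefficients of $[X_{p_{b'}},X_{p'_{b''}}]$. In $\eta_{u_b}$ we take this coefficient to be $1$ if $b=b'=b''$ and $0$ otherwise. In $\eta_{v_b}$ we take it to be $0$.

Choose $e_q\in\{0,1\}$ for each unmarked $q$, and put $e_i=1$ for marked $i$. Keep the components with $e_q=1$. Reframe $v_b$ so that the exponent of $x_{v_b}$ in its longitude is $2e_{u_b}-1$. Then $\kappa$ is a colouring with all signs positive. Fuse, and reframe so that the linking matrix is that of $y$. Call the result $(y^I(e))$. The blocks of unmarked components are monochromatic, so Lemma 2.2.2 gives an absolute bound for the degree.

Let $\eta_q(e)$ be the image of $\eta_q$ under $X_{q'}\mapsto e_{q'}X_{\kappa(q')}$. The class of $\Phi(x_q)x_{\kappa(q)}^{-1}$ in $L_2$ is $\eta_q(e)$ for $q=p_b,p'_b,u_b$. For $q=v_b$ it is $\eta_{v_b}(e)+2e_{u_b}(\eta_{u_b}(e)-\eta_{v_b}(e))$. Hence
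$$f(e):=y^\Lambda(e)-y=\sum_qe_qX_{\kappa(q)}\otimes\eta_q(e)+2\sum_be_{u_b}e_{v_b}X_{\kappa(u_b)}\otimes\big(\eta_{u_b}(e)-\eta_{v_b}(e)\big),\tag{3.1.2}$$
where the first sum includes the marked components. The same computation shows that $y^I(e)-y|_I$ is obtained from $f(e)$ by killing the letters outside $I$. By Lemma 2.1.1, $f(e)\in D_2(\Lambda)$.

Let $\psi$ be a character of $(L_1\otimes L_2)/\ell^h$ that is non-trivial on $D_2(\Lambda)$.

*Case 1: $\psi$ is non-trivial on $2(L_1\otimes L_2)$.* Use the four blocks of variables indexed by the $p_b$, the $p'_b$, the $u_b$ and the $v_b$. The only terms of (3.1.2) that involve all four blocks are
$$e_{p_b}e_{p'_b}e_{u_b}e_{v_b}\cdot2X_i\otimes[X_j,X_k].$$
For at least $M$ indices $b$, the character $\psi$ is non-trivial on the coefficient.

*Case 2: $\psi$ is trivial on $2(L_1\otimes L_2)$.* Then $\ell=2$, and we may drop the second sum in (3.1.2). Fix the $e_{v_b}$ and use the other three blocks. A term involving all three comes from a triple $(p,p',u)$ of mutually unlinked components. On such a triple, the multilinear part of $\sum X_q\otimes\eta_q$ is
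$$a\,X_u\otimes[X_p,X_{p'}]+a'X_p\otimes[X_{p'},X_u]+a''X_{p'}\otimes[X_u,X_p].$$
The restriction of $z$ to the triple is reciprocal, so $a\equiv a'\equiv a''\pmod2$. Modulo 2, the terms involving all three blocks are therefore
$$e_{p_b}e_{p'_b}e_{u_b}\langle X_i,[X_j,X_k]\rangle .$$
By Lemma 2.1.3, $\psi$ is non-trivial on at least $M$ of these coefficients.

In both cases Lemma 2.3.1 gives $\mathbb E\,\psi(f)\to0$ as $M\to\infty$. So $f(e)\equiv0\pmod{\ell^h}$ for some $M$ and $e$. Now let $h\to\infty$ along a convergent subsequence. ∎

### 3.2. The inductive step

**Proposition 3.2.1.** *For $m\ge3$, $(H_m)$ implies $(H_{m+1})$.*

*Proof.* Let $y$ be reciprocal on $\Lambda$. Put $d=\max(d_m(m+1),m+1)$ and $N=d+1$. Fix $h\ge1$ and a large integer $M$. In Steps 1–4 we construct an auxiliary reciprocal system. In Step 5 we apply $(H_m)$ to it.

**Step 1: the components.** For every $J\subset\Lambda$ with $1\le|J|\le d$, choose a finite spanning set of $D_m(J)$ as in Lemma 2.1.3, with $U,V$ of degree at least 2. Take $M$ copies of each of its elements. Index all these copies by $b$, and write $\theta_b$ and $J_b$ for the element and the set.

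For each $b$, introduce a *chain* of components $s_{b,a},t_{b,a}$ $(1\le a\le N)$, which we call *nodes*. Give $s_{b,a}$ and $t_{b,a}$ a common colour in $J_b$, so that the chain uses every colour of $J_b$.

Each node of colour $i$ receives a *companion* of the same colour. If $y_i$ is the current longitude of $i$, put $\tilde x_i=y_ix_iy_i^{-1}$, and let $x$ be a new generator. Then
$$[\tilde x_ix^{-1},x]\,[xy_i,x_i]=[y_i,x_i].$$
So we may insert the companion immediately before $i$, with generator $x$ and longitude $\tilde x_ix^{-1}$, and replace $y_i$ by $xy_i$. Deleting the companion undoes this insertion. Filling it gives $x\mapsto\tilde x_i$, which merely reframes $i$.

After inserting all companions, place each node immediately before its companion, with trivial longitude. The system is still reciprocal.

**Step 2: the longitudes.** Give weight 1 to the marked components and the companions. In the chain $b$, give the $t_{b,a}$ weight $\alpha=\deg U$, and give the $s_{b,a}$ weight $m+1-\alpha$. Both weights are at least 2.

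Write $s_a,t_a$ for the Lie generators of this chain, and put $t_0=U$. Define
$$\Xi_b=\sum_{a=1}^N\langle s_a,\,t_a-t_{a-1}\rangle+\Theta_b,\qquad\Theta_b=\begin{cases}\langle t_N,V\rangle&\text{in case (a)},\\ t_N\otimes t_N&\text{in case (b)},\\ 2X_i\otimes[X_j,t_N]&\text{in case (c)}.\end{cases}$$
This element has weight $m+1$. Its bracket is zero in cases (a) and (b), and is twice a bracket of length 3 in case (c).

Write $\sum_b\Xi_b=\sum_vX_v\otimes\xi_v$. Multiply the longitude of each $v$ on the left by a lift of $\xi_v$, formed from the corresponding group commutators. The new product $\Pi$ is a square modulo $\gamma_3\cap F_{m+2}$. Lemma 2.1.4 now gives a reciprocal system $z^0$. The correction to the longitude of $v$ lies in $\gamma_2\cap F_{m+2-\mathrm{wt}(v)}$.

**Step 3: the fillings.** The *unit* $(b,a)$ consists of $s_{b,a}$, $t_{b,a}$ and their companions. Given $I\subset\Lambda$ and $e=(e_{b,a})$ with entries in $\{0,1\}$, let $I(e)$ consist of $I$ and all units with $e_{b,a}=1$ whose colour lies in $I$.

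The equations for filling $z^0|_{I(e)}$ along its unmarked components have the following leading terms:
$$t_a=t_{a-1},\qquad s_a=s_{a+1}\ \ (a<N),\qquad s_N=-V,\ -t_N,\ 0\ \text{ in cases (a), (b), (c)}.\tag{3.2.2}$$
Here absent generators are zero, and only present units contribute equations. These equations are triangular, as are those of the companions. So the filling $\Phi$ exists.

We claim that each node $v$ has $\Phi(x_v)\in\gamma_{\min(k,\mathrm{wt}(v))}$ for all $k$. Suppose this holds for $k$. Then $\Phi$ maps $\gamma_2\cap F_w$ into $\gamma_{\min(k+1,w)}$. Applying this to the corrections, and solving (3.2.2) successively, gives the claim for $k+1$.

Consequently $\Phi(F_w)\subset\gamma_w$, and (3.2.2) holds for the classes of the $\Phi(x_v)$ in $L_{\mathrm{wt}(v)}$. The corrections do not affect the filling modulo $\gamma_{m+1}$.

The chain $b$ contributes to the marked longitudes through $-\partial(U,s_1)$ and through the terms of $\Theta_b$ with a marked first factor. If some unit of the chain is absent, then $s_1=t_N=0$, and the contribution vanishes. If all units are present, then $t_N=U$, and $s_1=-V,-U,0$ in the three cases. The contribution is then $\theta_b$. So, after reframing, the filling is congruent to $y|_I$ modulo $\gamma_m$, and its difference from $y|_I$ is
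$$\sum_{b:\,J_b\subset I}\theta_b\prod_{a=1}^Ne_{b,a}.\tag{3.2.3}$$

**Step 4: the colouring.** At present $\Phi$ sends the nodes into $\gamma_2$, so we do not yet have a colouring. We repair this by an algebraic handle slide.

Let a node have generator $u$ and longitude $f$. Let its companion have generator $x$ and longitude $f'$. Put $\tilde x=f'xf'^{-1}$ and $g=f\tilde xf^{-1}$. Direct expansion gives
$$[f,u]\,[f',x]=[gfg^{-1},\,g\tilde x^{-1}ug^{-1}]\;[ff',x].$$
Take $g\tilde x^{-1}ug^{-1}$ and $x$ as the new generators, and $gfg^{-1}$ and $ff'$ as the new longitudes. Doing this for all nodes gives a new basis and a reciprocal system $z$.

The normal closure of each pair of generators is unchanged, and so is that of each pair of longitudes. Hence the fillings of Step 3 are unchanged. The new generator of a node of colour $i$ maps to $x_i^{-1}$ modulo $\gamma_2$. Thus $z|_{\Lambda(e)}$ is coloured for every $e$.

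**Step 5: the unknown invariants.** By $(H_m)$, there is an arithmetic family $(z^{I'})$ of degree at most $d_m$ with $z^{I'}\equiv z|_{I'}$ modulo $\gamma_m$. For each $e$, restrict this family to $\Lambda(e)$, fuse, and reframe. We obtain an arithmetic family $(y^I(e))$ with $y^I(e)\equiv y|_I$ modulo $\gamma_m$.

The chains, together with their companions, are mutually unlinked blocks using at most $d$ colours. By Lemma 2.2.2, the new family has degree at most a function $d_{m+1}$ that depends only on $m$.

We compare $y^I(e)$ with the filling of $z|_{I(e)}$. Let $\delta_v\in L_m$ be the difference of the longitudes of $v$ in $z^{I(e)}$ and $z|_{I(e)}$. Let $\pi$ be the substitution $X_v\mapsto\pm X_{\kappa(v)}$ given by the colouring.

The two filling maps agree modulo $\gamma_m$. Their difference is a homomorphism $\zeta:F(I(e))\to L_m$ that kills the marked generators. For unmarked $v$ we have $\zeta(z_v)=-\pi(\delta_v)$. The $i$-th filled longitude changes by $\pi(\delta_i)+\zeta(z_i)$.

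Modulo $\gamma_2$ and the marked generators, $z_i$ is the product of the generators $x$ of the companions of colour $i$. In the notation of Step 4, each of them is congruent to $f'^{-1}$, hence to $(gfg^{-1})(ff')^{-1}$. The change is therefore
$$\sum_{v\in I(e),\ \kappa(v)=i}\pm\,\pi(\delta_v),$$
with signs independent of $I$ and $e$. Together with (3.2.3), this gives
$$y^I(e)-y|_I=\sum_{b:\,J_b\subset I}\theta_b\prod_ae_{b,a}+\rho(I,e).\tag{3.2.4}$$
The coordinates of $\rho$ are fixed linear combinations of invariants of length $m+1$ of $z^{I(e)}$ and $z|_{I(e)}$. So $\rho$ has degree at most $d$ in the variables $e$, and degree at most $d$ in the indicator variables of $I$.

**Step 6: the choice of $e$.** By Möbius inversion, write the left side of (3.2.4) as $\sum_{J\subset I}f_J(e)$. By Lemma 2.1.1, $f_J(e)\in D_m(J)$. By (3.2.4), $f_J=0$ when $|J|>d$. For $|J|\le d$ we have
$$f_J(e)=\sum_{b:\,J_b=J}\theta_b\prod_{a=1}^Ne_{b,a}+(\text{a polynomial of degree less than }N).$$

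A monomial of degree less than $N$ misses one of the $N$ blocks. So Lemma 2.3.1 applies to $f=(f_J)_{|J|\le d}$ modulo $\ell^h$. Every character that is non-trivial on $\bigoplus_JD_m(J)$ is non-trivial on at least $M$ of the $\theta_b$. Hence, for large $M$, there is an $e$ with $f(e)\equiv0\pmod{\ell^h}$.

Let $h\to\infty$ along a convergent subsequence. The limit family is arithmetic, has degree at most $d_{m+1}$, and satisfies $y^I\equiv y|_I$ modulo $\gamma_{m+1}$ for all $I$. ∎

### 3.3. The realization theorem

**Theorem 3.3.1.** *Part* (1) *of the Main Theorem holds. Moreover, the number of prime factors of $n_1\cdots n_r$ can be bounded in terms of $\ell$, $r$ and $n$.*

*Proof.* Apply $(H_m)$ with $m\ge\max(3,n+1)$. By Definition 2.2.1, there is a coloured prime system $z$ whose filling is congruent to $y$ modulo $F_{(n+1)}$. Write $\Phi(x_v)\equiv x_{\kappa(v)}^{\epsilon_v}$ modulo $\gamma_2$, with $\epsilon_v=\pm1$.

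Take a Koch system close to $z$, on primes $p_v\equiv1\pmod{\ell^K}$. We may assume that its linking matrix agrees with that of $z$ modulo $\ell^K$, and that its filling is still congruent to $y$ modulo $F_{(n+1)}$.

Define characters $\chi_i:G_S\to\mathbb Z/\ell^K$ by $\chi_i(\tau_{p_v})=\epsilon_v$ if $\kappa(v)=i$, and $\chi_i(\tau_{p_v})=0$ otherwise. For unmarked $v$, the relation $\Phi(z_v)=1$ gives $\chi_j(\sigma_{p_v})=0$ for every $j$. So $\chi$ is an arithmetic link, and the filling above is the one described in §1.3. Now (1.3.1) gives the isomorphism.

Closer approximations to $z$ give infinitely many $\chi$. There are only finitely many systems $y$ modulo $F_{(n+1)}$, so finitely many $z$ suffice. ∎

**Corollary 3.3.2.** *Given a link in $S^3$, a prime $\ell$ and an integer $n$, there is an arithmetic link with the same group and the same meridians and longitudes modulo the $(n+1)$-st term of the lower $\ell$-central series. In particular, any finite collection of Milnor invariants of the link is realized modulo any given power of $\ell$.*

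*Proof.* Combine Example 1.1.2 with Theorem 3.3.1, and use the continuity of the Magnus coefficients. ∎

**Corollary 3.3.3.** *Let $G$ be a finite $\ell$-group generated by $g_1,\dots,g_r$, and let $h_i\in G$ commute with $g_i$. If $\ell=2$, assume that there is $c\in G$ with $c^2=1$ such that*
$$\prod_i[\tilde h_i,\tilde g_i]=\tilde c^{\,2}$$
*for lifts to every central extension of $G$ by $\mathbb Z/2$. Then there is a tame $G$-extension of $\mathbb Q$ with the following properties.*

(i) *There are primes $p_1,\dots,p_r$ at which $g_i$ is an inertia generator and $h_i$ is a Frobenius element.*

(ii) *At every other ramified prime, the decomposition group equals the inertia group and is generated by an element of some coset $g_i[G,G]$.*

*Proof.* Write $G=F/R$ with $x_i\mapsto g_i$, and lift $h_i$ and $c$ to words $y_i$ and $c$. If $\ell=2$, the hypothesis says that $c^{-2}\Pi(y)\in R^2[R,F]$. By Lemma 1.1.1 we may take $y$ reciprocal. Apply Theorem 3.3.1 with $G_{(n+1)}=1$. ∎

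**Example 3.3.4.** Let $\ell=2$. The Milnor link with $r$ components is realized for every $r$, including its invariants with repeated indices. The four primes in [A] were only required to imitate the invariants with distinct indices.

The Whitehead link is realized as well. Its first non-zero invariant is $\pm\partial(U,U)$ with $U=[X_1,X_2]$, an element of type (b).

The trivial link gives arithmetic links whose groups are free to any prescribed depth.

**Remark 3.3.5.** (1) Theorem 1.2.1 contains the question of cyclic symmetry raised in [A]. Take four primes $\equiv1\pmod4$ whose invariants of length 2 and 3 with distinct indices are even. Let $c(ij)$ be the coefficient of $X_iX_j$ in complex conjugation. Comparing coefficients of $X_1X_2X_3X_4$ in $\prod r_p=c^2$ gives
$$\mu(1234)+\mu(2341)\equiv c(12)\,c(34)\pmod2 .$$

(2) The proof also restricts the laws that can hold for primes themselves. Consider a closed condition on systems that holds for all prime systems and is inherited by fusions. By $(H_m)$, it holds for every reciprocal system. So any further law of this closed kind for prime systems would have to fail for composite conductors.
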